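# KOLMOGOROV COMPLEXITY AND ENTROPY INEQUALITIES WITH BOUNDED ERROR

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The linear inequalities valid for Shannon entropy are exactly those valid for Kolmogorov complexity up to a logarithmic error ([HRSV]). For prefix complexity, the basic inequalities hold with a bounded error. Whether this remains true for the others, even for the known non-Shannon ones, is an open question listed in [RoShZi]. For the quantum algorithmic entropy introduced in [Ga2], strong subadditivity itself was left open.

In this note we prove that every linear inequality for Shannon entropy with computable coefficients holds for prefix complexity with error $O(1)$. The same relation holds between von Neumann entropy and Gács's entropy, which is therefore strongly subadditive. We also remove all extra factors from the combinatorial form of entropy inequalities, and show that the quantum coding theorem holds with a factor two and with no smaller factor.

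## Introduction

Entropy is attached to a probability distribution, and complexity to a single object. This article concerns the precision with which a law for the first becomes a law for the second. Definitions are given in sec. 1 and sec. 4. Here we describe the questions and the idea of the solution.

Hammer, Romashchenko, Shen and Vereshchagin proved that the two notions satisfy the same linear inequalities, if an error $O(\log n)$ is allowed for strings of length $n$. For plain complexity this error is unavoidable. For prefix complexity it disappears from monotonicity and submodularity, and hence from their consequences, the *Shannon inequalities*. But starting with four variables there are further inequalities ([ZhYe]), and no finite list generates them ([Mat]). Question Q2 of [RoShZi] asks whether these too hold with error $O(1)$. Question Q3 asks whether the corresponding polylogarithmic factors can be removed from their combinatorial translations.

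We answer both questions affirmatively (Theorems 1.3 and 3.2).

The method has a parallel in the work of Manin and Marcolli on error-correcting codes [ManMar]. They generate objects one after another, send each to a point by a computable map, and record *the number of the object in its fiber*. The growing *multiplicities* of points are thereby tied to complexity. They then treat complexity as an energy, using Levin's description of it by functions enumerable from below with finite *partition function*.

We apply a similar scheme to the objects that *currently violate* the inequality we want. Each violator, when generated, adds to the multiplicities of its projections, and this makes the projections cheaper to describe. If the process ran too long, the empirical distribution of the violators would contradict the entropy inequality. So the partition function stays below $e=2.718\dots$, and Levin's theorem finishes the proof (sec. 2). The argument uses only the truth of the entropy inequality, and needs no derivation of it.

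Since the argument does not use conditional complexity, it survives when multiplicities become matrices. In sec. 4 we show that Gács's entropy $\overline H$ and von Neumann entropy obey the same linear inequalities. This settles the question of strong subadditivity from [Ga2]. The last sec. 5 treats another question from that paper, whether a small value of $\overline H$ guarantees a short quantum description.

One restriction should be stated at once. The coefficients of an inequality are assumed to be computable reals, which includes all inequalities with rational or algebraic coefficients. For arbitrary real coefficients we get the bounded error only relative to an oracle for them.

## 1. Entropy inequalities as laws for individual objects

**1.1. Entropy and complexity.** Logarithms are binary, and random variables take finitely many values. We write $H$ for Shannon entropy, and $K(y)$, $K(y|z)$ for prefix complexity in bits. Thus $2^{K}$ is the exponential complexity $KP$ of [ManMar]. Tuples of strings are identified with strings in a computable way. For a tuple $x=(x_1,\dots,x_k)$ and a non-empty $I\subset\{1,\dots,k\}$, put $x_I:=(x_i)_{i\in I}$.

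A real function is *enumerable from below* (resp. *from above*) if it is the pointwise limit of a computable non-decreasing (resp. non-increasing) sequence of functions with rational values. Complexity is enumerable from above. We need two more standard facts (see [ShUsVe]).

a) We have $\sum_y 2^{-K(y|z)}\le 1$. Hence, for random strings $\eta,\zeta$,
$$
H(\eta|\zeta)\le \mathbf E\,K(\eta|\zeta). \tag{1.1}
$$

b) (*Levin's theorem.*) If $w(y|z)\ge0$ is enumerable from below and the sums $\sum_y w(y|z)$ are bounded uniformly in $z$, then
$$
w(y|z)\le c\,2^{-K(y|z)} \tag{1.2}
$$
with $c$ independent of $y$ and $z$.

Call a family of reals $\lambda=(\lambda_I)$ *valid* if $\sum_I\lambda_IH(\xi_I)\ge0$ for all random tuples $\xi=(\xi_1,\dots,\xi_k)$. The known general result is the following.

**1.2. Theorem ([HRSV]).** *A family $\lambda$ is valid if and only if $\sum_I\lambda_IK(x_I)\ge -O(\log n)$ for all tuples of strings of length at most $n$.*

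Our first aim is to remove the logarithm.

**1.3. Theorem.** *A family $\lambda$ of computable reals is valid if and only if there is a constant $C$ such that*
$$
\sum_I\lambda_IK(x_I)\ge -C \tag{1.3}
$$
*for all tuples of strings $x=(x_1,\dots,x_k)$.*

**1.4. Example.** Put $I(c:d|a):=K(a,c)+K(a,d)-K(a,c,d)-K(a)$ and $I(c:d):=K(c)+K(d)-K(c,d)$. The inequality of [ZhYe] now gives, for arbitrary strings,
$$
2I(c:d)\le I(a:b)+I(a:(c,d))+3I(c:d|a)+I(c:d|b)+O(1).
$$
The same applies to each member of the infinite series of [Mat].

**1.5. Remarks.** The proof of Theorem 1.2 places $x$ in the set of all tuples whose complexities do not exceed those of $x$. To describe this set one must specify these complexities, and that costs $O(\log n)$ bits. The proof of submodularity with bounded error avoids this cost through the Levin–Gács formula
$$
K(x,y)=K(x)+K(y|x,K(x))+O(1) \tag{1.4}
$$
from [Ga1]. We use neither device. A single process will serve tuples of all complexities at once.

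## 2. Removing the logarithm with the help of multiplicities

**2.1. Numbers in a fiber.** Let $x_1,\dots,x_N$ be a sequence of objects, repetitions allowed, and let $g$ be a map defined on them. In the proof of Proposition 2.2 of [ManMar], each object is assigned its number among the objects with the same image. We need a weighted form of this number. Give $x_s$ a mass $\varepsilon_s>0$ and put
$$
n_g(s):=\sum_{r\le s,\ g(x_r)=g(x_s)}\varepsilon_r,\qquad t:=\sum_{s=1}^N\varepsilon_s .
$$
Let $\xi$ be the random object obtained by choosing the index $s$ with probability $\varepsilon_s/t$.

**2.2. Lemma.** *We have*
$$
\frac1t\sum_{s=1}^N\varepsilon_s\log\frac1{n_g(s)}\ \le\ H(g(\xi))-\log\frac te .
$$

**Proof.** Let $m_y$ be the total mass of the fiber over $y$. Since the logarithm is increasing,
$$
\sum_{s:\,g(x_s)=y}\varepsilon_s\log n_g(s)\ \ge\ \int_0^{m_y}\log u\,du\ =\ m_y\log\frac{m_y}e .
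$$
Sum over $y$ and use $\sum_y m_y\log m_y=t\log t-tH(g(\xi))$. ∎

**2.3. A general setup.** Let $X_z$ be sets of strings indexed by a string $z$, such that the relation $x\in X_z$ is decidable. Let $g_1,\dots,g_d$ be total computable maps from strings to strings, and let $b_1,\dots,b_d$ be positive computable reals. Finally, let $L(x,z)$ be a real function enumerable from above.

**2.3.1. Proposition.** *Assume that for every $z$ and every random element $\xi$ of $X_z$,*
$$
\sum_j b_jH(g_j(\xi))\le \mathbf E\,L(\xi,z). \tag{2.1}
$$
*Then there is a constant $C$ such that for all $z$ and all $x\in X_z$,*
$$
\sum_j b_jK(g_j(x)|z)\le L(x,z)+C .
$$

**Proof.** Dividing by $\sum b_j$, we may assume that $\sum b_j=1$. The construction is uniform in $z$, which we omit from the notation. Let $L_u$ be the rational approximations of $L$ from above.

*The process.* Fix a computable list of pairs $(x,\varepsilon)$, with $x$ a string and $\varepsilon$ a positive rational, in which every such pair occurs infinitely often. We maintain rational multiplicities $w_1(y),\dots,w_d(y)$, initially all zero.

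At step $u$, take the $u$-th pair $(x,\varepsilon)$. If $x\notin X$, do nothing. Otherwise compute a rational $r$ within $2^{-u}$ of
$$
D:=\sum_j b_j\log\frac1{w_j(g_j(x))+\varepsilon}.
$$
If $r-2^{-u}>L_u(x)$, *accept* the pair and add $\varepsilon$ to $w_j(g_j(x))$ for each $j$. Notice that acceptance implies $D>L(x)$.

*The total mass is less than $e$.* Let $(x_1,\varepsilon_1),\dots,(x_N,\varepsilon_N)$, $N\ge1$, be the pairs accepted up to some moment. Define $t$ and $\xi$ as in 2.1. At the $s$-th acceptance, $D$ was equal to $\sum_j b_j\log(1/n_{g_j}(s))$. Average over $s$, then apply Lemma 2.2 and (2.1):
$$
\mathbf E\,L(\xi)\ <\ \sum_j b_jH(g_j(\xi))-\log\frac te\ \le\ \mathbf E\,L(\xi)-\log\frac te .
$$
Hence $t<e$.

*No violator remains.* The limits $w_j^\infty$ are enumerable from below, and $\sum_y w_j^\infty(y)\le e$. We claim that for all $x\in X$ and all rational $\varepsilon>0$,
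$$
\sum_j b_j\log\frac1{w^\infty_j(g_j(x))+\varepsilon}\le L(x). \tag{2.2}
$$
Indeed, whenever the pair $(x,\varepsilon)$ is examined, $D$ is at least the left side of (2.2). If that fixed number exceeded $L(x)$, the pair would be accepted at all its sufficiently late occurrences. The total mass would then be infinite.

By (1.2), $w_j^\infty(y)\le c\,2^{-K(y|z)}$, with $c$ independent of $y,z,j$. Substitute this in (2.2) and let $\varepsilon\to0$. The Proposition follows with $C=\log c$. ∎

**2.4. Proof of Theorem 1.3.** If (1.3) holds, then $\lambda$ is valid by Theorem 1.2.

Conversely, let $\lambda$ be valid. We may assume that some coefficient is negative. Let $X$ be the set of all $k$-tuples. Take for the $g_j$ the projections $x\mapsto x_J$ with $\lambda_J<0$, with weights $|\lambda_J|$, and put
$$
L(x):=\sum_{I:\ \lambda_I>0}\lambda_IK(x_I).
$$
This function is enumerable from above. Validity and (1.1) give (2.1). Proposition 2.3.1, with empty $z$, gives (1.3). ∎

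The same proof allows conditional terms, provided that those on the smaller side share one condition.

**2.5. Corollary.** *Let $a_i,b_j$ be positive computable reals, and assume that*
$$
\sum_j b_jH(\xi_{J_j}|\xi_Z)\le\sum_i a_iH(\xi_{I_i}|\xi_{I_i'})
$$
*for all random tuples. Then the same inequality holds for conditional prefix complexities with error $O(1)$.*

**Proof.** Take $X_z:=\{x\mid x_Z=z\}$ and $L(x,z):=\sum_i a_iK(x_{I_i}|x_{I_i'})$. For $\xi$ with values in $X_z$, the variable $\xi_Z$ is constant, so (2.1) follows from the assumption and (1.1). ∎

The common condition cannot be dispensed with: the inequality $K(x)+K(y|x)\le K(x,y)+O(1)$ is false ([Ga1]). On the other hand, suppose that every condition $v$ is replaced by the pair $(v,K(v))$. Then (1.4) reduces each term to unconditional complexities, and Theorem 1.3 applies whatever the conditions are.

**2.6. Corollary.** *Let $\lambda^1,\dots,\lambda^m$ be families of computable reals such that $\max_r\sum_I\lambda^r_IH(\xi_I)\ge0$ for all $\xi$. Then $\max_r\sum_I\lambda^r_IK(x_I)\ge-O(1)$ for all $x$.*

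**Proof.** The closure of the set of entropy vectors is a convex cone. By separation, some convex combination $\sum_r\theta_r\lambda^r$ is valid (see [AKKNS]).

The set $\Theta$ of all such $\theta$ is compact and convex. Its complement is an enumerable union of rational balls, because invalidity is witnessed by a distribution with rational probabilities. Such a set contains a computable point (cf. [LeZi]). Indeed, its projection to the first axis is either an interval containing a rational, or a single point, which is computable by compactness. Fix this coordinate and repeat with the next one.

Apply Theorem 1.3 to the resulting combination. ∎

**2.7. Comments.** In sec. 3.1 of [ManMar] two partition functions are compared. The one built from prefix complexity converges at inverse temperature $\beta=1$, and the one built from plain complexity diverges there. This convergence is exactly what gives (1.1). Accordingly, Theorem 1.3 fails for plain complexity, already for subadditivity.

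Raising all variables of a violated constraint at the same rate is a familiar rule in online covering problems, cf. [KoYo]. What makes it work here is that Lemma 2.2 bounds its cost directly by the entropy inequality.

## 3. Splitting finite sets without loss

**3.1. Degrees.** For a finite set $A$ of $k$-tuples, denote by $\deg(I|I';A)$ the maximal number of values taken by $x_I$, $x\in A$, when $x_{I'}$ is fixed. For empty $I'$ this is the size of the projection.

In [RoShVe], each entropy inequality is translated into a statement that a set with given degrees splits into parts with small degrees. The bounds for the parts contain a factor polynomial in $\log\operatorname{card}A$. This factor can be replaced by $1$.

**3.2. Theorem.** *Let $a_i$ and $b_1,\dots,b_d$, $d\ge1$, be arbitrary positive reals such that*
$$
\sum_j b_jH(\xi_{J_j}|\xi_{J_j'})\le\sum_i a_iH(\xi_{I_i}|\xi_{I_i'})
$$
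*for all random tuples. Let $A$ be a non-empty finite set of tuples, and let $N_j$ be positive reals with*
$$
\prod_i\deg(I_i|I_i';A)^{a_i}\le\prod_jN_j^{b_j}.
$$
*Then $A=A_1\cup\dots\cup A_d$, where $\deg(J_j|J_j';A_j)\le N_j$ for each $j$.*

**Proof.** Put $L:=\sum_j b_j\log N_j$. A conditional entropy is at most the logarithm of the corresponding degree. Hence $\sum_j b_jH(\xi_{J_j}|\xi_{J_j'})\le L$ for every random element $\xi$ of $A$.

Let $q=(q_j)$ range over the families of conditional distributions of $x_{J_j}$ given $x_{J_j'}$, on the respective projections of $A$. For $\delta>0$ and a distribution $P$ on $A$, put
$$
F(P,q):=\sum_{x\in A}P(x)\sum_j b_j\log\frac1{q_j(x_{J_j}|x_{J_j'})+\delta}.
$$
This function is continuous, linear in $P$ and convex in $q$, and both variables range over compact convex sets. Taking for $q$ the conditional distributions of $P$, we get $\min_qF(P,q)\le L$. By the minimax theorem, a single $q$ satisfies $F(P,q)\le L$ for all $P$, in particular for all point masses.

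Let $\delta\to0$ and pass to a convergent subsequence. We obtain $q$ with
$$
\prod_j q_j(x_{J_j}|x_{J_j'})^{b_j}\ge\prod_jN_j^{-b_j}\quad\text{for all }x\in A. \tag{3.1}
$$
Put $A_j:=\{x\in A\mid q_j(x_{J_j}|x_{J_j'})\ge1/N_j\}$. These sets cover $A$ by (3.1). A probability distribution has at most $N_j$ atoms of mass at least $1/N_j$, which gives the degree bounds. ∎

**3.3. Remarks.** The passage to (3.1) is a conditional form of the duality behind forward–reverse Brascamp–Lieb inequalities: see [LCCV], and [BeSuWa] for a quantum version. For Shannon inequalities, measures with a property like (3.1) are constructed and used for splitting in [AKNS].

This duality alone does not give Theorem 1.3. Complexities are known only through approximations, and the optimal $q$ need not increase as the approximations improve. The process of sec. 2 supplies the missing monotonicity.

## 4. From strings to quantum states

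**4.1. Gács's entropy.** Call a matrix *rational* if its entries lie in $\mathbf Q(i)$. Consider families of positive semidefinite matrices $\sigma(N|z)$ on $\mathbf C^N$, indexed by the dimension $N$ and a string $z$. Such a family is *enumerable from below* if it is the limit of a computable sequence of rational positive semidefinite matrices, non-decreasing in the operator order.

By [Ga2], there is such a family $\mu(N|z)$ with $\operatorname{Tr}\mu\le1$ that has the following property. Every family $\sigma$ which is enumerable from below and has uniformly bounded traces satisfies
$$
\sigma(N|z)\le c\,\mu(N|z), \tag{4.1}
$$
with $c$ independent of $N,z$. In particular, $\mu$ is invertible. Put $\kappa:=-\log\mu\ge0$. The *algorithmic entropy* of a density matrix $\rho$ on $\mathbf C^N$ is
$$
\overline H(\rho|z):=\operatorname{Tr}\rho\,\kappa(N|z).
$$
We omit $z$ when it is empty. A condition computable from $N$ changes $\overline H$ only by $O(1)$.

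Write $S$ for von Neumann entropy. We use three standard facts (see [Ca]):

a) The logarithm is operator monotone.

b) The function $F(W):=\operatorname{Tr}\,W\log(W/e)$ is convex and continuous on positive semidefinite matrices. Its gradient at a positive definite $W$ is $\log W$.

c) Relative entropy is non-negative. Hence $S(\rho)\le\overline H(\rho|z)$.

The matrix form of Lemma 2.2 is as follows. A scalar added to a matrix means a multiple of the identity.

**4.2. Lemma.** *Let $A_1,\dots,A_m$ be positive semidefinite matrices, $W_s:=A_1+\dots+A_s$, and $t:=\operatorname{Tr}W_m>0$. Then for any $\delta_1,\dots,\delta_m>0$,*
$$
-\frac1t\sum_{s=1}^m\operatorname{Tr}A_s\log(W_s+\delta_s)\ \le\ S(W_m/t)-\log\frac te .
$$

**Proof.** Let $0<\delta\le\min\delta_s$ and $W_0:=0$. By a) and b),
$$
\operatorname{Tr}A_s\log(W_s+\delta_s)\ge\operatorname{Tr}A_s\log(W_s+\delta)\ge F(W_s+\delta)-F(W_{s-1}+\delta).
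$$
Sum over $s$ and let $\delta\to0$. The right side tends to $F(W_m)=t\log(t/e)-tS(W_m/t)$. ∎

**4.3. Proposition.** *Let $a_i,b_j$ be finitely many positive computable reals. For each $z$, let $\Psi_i,\Phi_j$ be quantum channels with a common finite-dimensional input space, given by rational matrices computable from $z$. Assume that for all $z$ and all input states $\rho$,*
$$
\sum_j b_jS(\Phi_j\rho)\le\sum_i a_iS(\Psi_i\rho).
$$
*Then there is a constant $C$, independent of $z$ and $\rho$, such that*
$$
\sum_j b_j\overline H(\Phi_j\rho|z)\le\sum_i a_i\overline H(\Psi_i\rho|z)+C .
$$

**Proof.** Normalize so that $\sum b_j=1$, and put $L(\rho):=\sum_i a_i\overline H(\Psi_i\rho|z)$. This function is linear in $\rho$, and by c),
$$
\sum_j b_jS(\Phi_j\rho)\le L(\rho). \tag{4.2}
$$
By (4.1), we may take the increasing approximations of $\mu$ to be positive definite. Then a) shows that $L$ is enumerable from above on rational states, uniformly in $z$. Let $L_u$ be its approximations.

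*The process.* List the pairs $(\rho,\varepsilon)$, with $\rho$ a rational state and $\varepsilon$ a positive rational, each infinitely often. Maintain rational matrices $W_j$, initially zero. At step $u$, take the $u$-th pair and compute a rational $r$ within $2^{-u}$ of
$$
D:=-\sum_j b_j\operatorname{Tr}\,(\Phi_j\rho)\log(W_j+2\varepsilon).
$$
If $r-2^{-u}>L_u(\rho)$, accept the pair and add $\varepsilon\Phi_j\rho$ to $W_j$ for each $j$.

*The total mass is less than $e$.* Let $(\rho_s,\varepsilon_s)$, $1\le s\le m$, be the pairs accepted so far, and let $W_{j,s}$ be the matrices just after the $s$-th acceptance. Since $\Phi_j\rho_s\le1$, we have $W_{j,s}+\varepsilon_s\le W_{j,s-1}+2\varepsilon_s$. Therefore, by a),
$$
L(\rho_s)<-\sum_j b_j\operatorname{Tr}\,(\Phi_j\rho_s)\log(W_{j,s}+\varepsilon_s).
$$
Put $t:=\sum\varepsilon_s$ and $\bar\rho:=t^{-1}\sum\varepsilon_s\rho_s$, so that $W_{j,m}=t\,\Phi_j\bar\rho$. Average the last inequality with weights $\varepsilon_s/t$. Lemma 4.2 and (4.2) give
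$$
L(\bar\rho)<\sum_j b_jS(\Phi_j\bar\rho)-\log\frac te\le L(\bar\rho)-\log\frac te .
$$
Hence $t<e$.

*No violator remains.* The limits $W_j^\infty$ exist, are enumerable from below, and have trace at most $e$. For every pair in the list,
$$
-\sum_j b_j\operatorname{Tr}\,(\Phi_j\rho)\log(W^\infty_j+2\varepsilon)\le L(\rho). \tag{4.3}
$$
Indeed, by a), $D$ is at least the left side at each occurrence of the pair. If (4.3) failed, the pair would be accepted infinitely often.

By (4.1), $W_j^\infty\le c\mu$, where $\mu$ is taken in the output dimension of $\Phi_j$ with condition $z$. By a), we may replace $W_j^\infty$ with $c\mu$ in (4.3). Letting $\varepsilon\to0$ proves the claim for rational states with $C=\log c$. Both sides are continuous in $\rho$, so it holds for all states. ∎

For a state $\rho$ on $(\mathbf C^N)^{\otimes k}$, denote by $\rho_I$ its marginal on the factors in $I$. Denote by $\kappa_I$ the operator $\kappa(N^{|I|})$ on these factors, tensored with the identity on the others.

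**4.4. Theorem.** *For a family $\lambda$ of computable reals, the following statements are equivalent.*

*(i) $\sum_I\lambda_IS(\rho_I)\ge0$ for all $N$ and all states $\rho$ on $(\mathbf C^N)^{\otimes k}$.*

*(ii) There is a constant $C$ such that $\sum_I\lambda_I\overline H(\rho_I)\ge-C$ for all such $N$ and $\rho$.*

*(iii) There is a constant $C$ such that the operator inequality $\sum_I\lambda_I\kappa_I\ge-C$ holds for all $N$.*

**Proof.** Statements (ii) and (iii) say the same thing. To deduce (ii) from (i), apply Proposition 4.3 to the partial traces, with $z=N$. The condition can be dropped, since $N$ is computable from $N^{|I|}$.

Assume (ii), and let $\rho$ be a rational positive definite state. View $\rho^{\otimes m}$ as a state on $(\mathbf C^{N^m})^{\otimes k}$. For fixed $\rho$, its marginals are computable from their dimensions. By (4.1), a) and c),
$$
\overline H(\rho_I^{\otimes m})=mS(\rho_I)+O(1).
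$$
Divide (ii) by $m$ and let $m\to\infty$. This gives (i) on a dense set of states, and hence everywhere. ∎

Combining this with strong subadditivity of von Neumann entropy ([LiRu]), we get the answer to Gács's question.

**4.5. Corollary.** *There is a constant $C$ such that for all $N$ and all states on $\mathbf C^N\otimes\mathbf C^N\otimes\mathbf C^N$,*
$$
\overline H(\rho_{123})+\overline H(\rho_2)\le\overline H(\rho_{12})+\overline H(\rho_{23})+C .
$$

**4.6. Remarks.** Proposition 4.3 also transfers the data processing inequality. The quantity $\overline H(\rho_1)+\overline H(\rho_2)-\overline H(\rho_{12})$ grows by at most $O(1)$ when a rational channel on $\mathbf C^N$, computable from $N$, is applied to one factor. Conservation laws for a differently defined quantum information can be found in [Ep].

The paper [Ga2] also considers the smaller quantity $\underline H(\rho):=-\log\operatorname{Tr}\rho\mu$. On general states it is not even subadditive. Take a basis vector $|y\rangle$ with $K(y|N)\ge\log N$, and let $\rho$ be the equal mixture of $|0,y\rangle$ and $|y,0\rangle$. Both marginals have $\underline H=O(1)$. But the diagonal of $\mu$ is enumerable from below, so (1.2) gives $\underline H(\rho)\ge\log N-O(1)$.

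## 5. Quantum descriptions and the factor two

**5.1. Description length.** By Levin's theorem, an enumerable weight $2^{-k}$ on a string yields a program of length $k+O(1)$. One might hope to prove Corollary 4.5 by manipulating quantum programs in the same manner. We now show that the quantum form of Levin's theorem loses a factor two in the length.

A *decompressor* is a computable family of completely positive maps $\Lambda_{N,\ell,t}$, from matrices on $\ell$ qubits to matrices on $\mathbf C^N$, such that $\sum_{t\ge1}\Lambda_{N,\ell,t}$ does not increase the trace. The index $t$ stands for the halting time. For a unit vector $\psi\in\mathbf C^N$, let $QC_\varepsilon(\psi)$ be the least $\ell$ for which some state $\sigma$ of $\ell$ qubits satisfies
$$
\sum_t\langle\psi|\Lambda_{N,\ell,t}(\sigma)|\psi\rangle>1-\varepsilon .
$$
A quantum Turing machine with computable amplitudes, given $N$ as an auxiliary input, defines a decompressor. In that case $QC_\varepsilon$ is the description length of [BeDaLa] at a fixed fidelity. Gács bounded $\overline H$ from above in terms of this length and asked about the converse.

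**5.2. Theorem.** *(i) There is a decompressor with the following property. Let $0<\varepsilon<1$, let $k\ge0$ be an integer, and let $\Pi_k$ be the spectral projector of $\kappa$ for $[0,k]$. If $\|(1-\Pi_k)\psi\|^2\le\varepsilon/4$, then*
$$
QC_\varepsilon(\psi)\le2k+2\log(1/\varepsilon)+O(1).
$$
*In particular, $QC_\varepsilon(\psi)\le8\overline H(\psi)/\varepsilon+2\log(1/\varepsilon)+O(1)$ for every $\psi$.*

*(ii) For every decompressor and every $k\ge5$, there is a unit vector $\psi$ in dimension $2^{3k}$ such that*
$$
\langle\psi|2^\kappa|\psi\rangle=O(2^k),\qquad QC_{1/10}(\psi)>2k-9 .
$$

By the inequalities of Jensen and Markov, the vector in (ii) has $\overline H(\psi)\le k+O(1)$ and satisfies the hypothesis of (i) with $\varepsilon=1/10$ and $k+O(1)$. So the factor two in (i) is optimal.

**Proof.** (i) Given $N$ and an integer $s$, generate non-zero rational vectors $v_1,v_2,\dots$ as follows. Search for a vector $v$, orthogonal to the previous ones, for which an approximation of $\mu$ certifies $\langle v|\mu|v\rangle>2^{-s}\|v\|^2$. Append it and repeat.

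Since $\operatorname{Tr}\mu\le1$, the total number $m$ of vectors is less than $2^s$. Let $P$ be the projector onto their span. Rational vectors are dense in its orthogonal complement, so $(1-P)\mu(1-P)\le2^{-s}$. As $\Pi_k\le2^k\mu$, it follows that $\|(1-P)\Pi_k\|^2\le2^{k-s}$.

Take the least $s$ with $2^{k-s}<\varepsilon/4$. Then
$$
\|(1-P)\psi\|\le\|(1-\Pi_k)\psi\|+\|(1-P)\Pi_k\|<\sqrt\varepsilon .
$$
The program has $2s$ qubits. The first half holds the integer $m$. The second half holds the coordinates of $P\psi/\|P\psi\|$ in the basis $v_i/\|v_i\|$. The decompressor reads $m$, waits until $m$ vectors have been generated, and applies the partial isometry $|i\rangle\mapsto v_i/\|v_i\|$, $i\le m$. The fidelity is $\|P\psi\|^2>1-\varepsilon$.

For the last assertion, take $k=\lceil4\overline H(\psi)/\varepsilon\rceil$ and use Markov's inequality.

(ii) Let $N=2^{3k}$, and let $U$ be the set of the first $2^k$ basis vectors. Put
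$$
M_t:=\sum_{\ell\le2k-9}\ \sum_{r\le t}\Lambda_{N,\ell,r}(1).
$$
These matrices increase with $t$, and $\operatorname{Tr}M_t<2^{2k-8}$.

We proceed in rounds, starting with $t=0$. In a round, first find a basis vector $v\notin U$ with $\langle v|M_t|v\rangle<1/100$. It exists by the trace bound. Then wait for a time $t'>t$ such that each of the vectors
$$
\psi_u:=(u+v)/\sqrt2,\qquad u\in U,
$$
is produced with fidelity greater than $9/10$, within time $t'$, from some state of at most $2k-9$ qubits. This event can be detected effectively. If it occurs, start the next round with $t'$ in place of $t$.

Consider a completed round and a vector $u\in U$. Write the corresponding output as $\tau=\tau_0+\tau_1$, where $\tau_0$ comes from times up to $t$, and $\tau_1$ from times in $(t,t']$. Then $\tau_0\le M_t$, $\tau_1\le M_{t'}-M_t$ and $\operatorname{Tr}\tau\le1$. We have
$$
\operatorname{Re}\langle u|\tau|v\rangle\ge\langle\psi_u|\tau|\psi_u\rangle-\tfrac12>\tfrac4{10},\qquad
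|\langle u|\tau_0|v\rangle|\le\langle v|\tau_0|v\rangle^{1/2}<\tfrac1{10}.
$$
Hence $\langle u|\tau_1|u\rangle\ge|\langle u|\tau_1|v\rangle|^2>9/100$. Summing over $u$, we find
$$
\operatorname{Tr}(M_{t'}-M_t)>\tfrac9{100}\,2^k .
$$
So fewer than $2^{k-4}$ rounds are completed. In the round that never ends, some $\psi=\psi_u$ has $QC_{1/10}(\psi)>2k-9$.

Let $\sigma$ be $2^{-k-1}$ times the projector onto the span of $U$ and of all the chosen vectors $v$. It has trace at most $1$ and is enumerable from below given $N$. By (4.1), $|\psi\rangle\langle\psi|\le2^{k+1}\sigma\le c\,2^{k+1}\mu$. This means that $\langle\psi|\mu^{-1}|\psi\rangle\le c\,2^{k+1}$. ∎

**5.3. Comments.** A string in an enumerable set is described by its number, and the decompressor stops when that number is reached. A superposition has to wait for its latest component. The second half of the program in (i) pays for knowing how long to wait, and (ii) shows that this cost cannot be avoided. The process in 4.3 only has to accumulate multiplicities and never has to stop, which is why it loses only a constant.
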